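\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Remark}
\newtheorem{conj}{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\bar{\mathbb{D}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\kt}{\tilde{k}}
\newcommand{\mor}{\mathrm{Mor}_k}
\newcommand{\dK}{d_{\mathrm{CK}}}
\newcommand{\dP}{d_{\mathbb{P}}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title{Normal families of disks and Cherry hyperbolicity}
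\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a projective variety over a non-Archimedean field of arbitrary
characteristic has a Cherry-Kobayashi semi distance dominating the projective
distance exactly when its analytic disks form a normal family at rigid points.
For any compact boundaryless space, normality implies Cherry hyperbolicity.

We then disprove the converse, which was conjectured by Rodr\'iguez V\'azquez.
Smooth projective counterexamples exist whenever the residue field has positive
characteristic or transcendence degree at least six over $\mathbb{Q}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a compact complex space, the various ways of saying that holomorphic disks
cannot be large all agree. By theorems of Barth, Royden and Brody, the Kobayashi
semi distance is a distance if and only if it induces the topology, if and only
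if derivatives of disks are locally bounded, if and only if there is no entire
curve. Each of these properties is also equivalent to the normality of the family
of all holomorphic disks, see \cite{Kob}.

\medskip

Throughout, $k$ is an algebraically closed field, complete for a nontrivial
non-Archimedean absolute value, with residue field $\kt$. Analytic spaces are
those of Berkovich \cite{Ber90,Ber93}, and $\D$ is the open unit disk.

Cherry \cite{Che96} attached to a $k$-analytic space $X$ a semi distance $\dK$ on
the set $X(k)$ of rigid points. When it is a distance, $X$ is called \emph{Cherry
hyperbolic}. Favre, Kiwi and Trucco \cite{FKT} introduced a notion of normal
family, in which subsequences are required to converge pointwise to continuous
maps. Extending a conjecture of Cherry \cite{Che94,Che96}, Rodr\'iguez V\'azquez
proposed the following statement.

\begin{conj}[{\cite[Conjecture 1]{RV20}}]\label{conj}
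For a smooth compact boundaryless $k$-analytic space $X$, these properties are
equivalent:
\begin{enumerate}
\item $X$ is Cherry hyperbolic;
\item $X$ has no entire curve;
\item $X$ has no rational curve;
\item the family $\mor(\D,X)$ of analytic maps $\D\to X$ is normal.
\end{enumerate}
\end{conj}

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are elementary. Our subject is
the place of property (4).

Let $X$ be smooth and projective, with projective distance $\dP$. The first main
theorem of \cite{RV20} asserts that, \emph{if $\kt$ has characteristic zero},
three conditions are equivalent:
\begin{enumerate}
\item[(a)] $\min\{1,\dK\}$ and $\dP$ are equivalent near each rigid point of $X$;
\item[(b)] $\dK$ and $\dP$ induce the same topology on $X(k)$;
\item[(c)] the Fubini-Study derivatives of the maps $\D\to X$ are uniformly
bounded near each rigid point of $\D$.
\end{enumerate}
Under the same hypothesis, it is shown there that (c) implies normality at rigid
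points and that Conjecture~\ref{conj} holds for curves. Whether normality at rigid
points implies (c) is left open.

Our first result answers this question. It requires neither smoothness nor an
assumption on the characteristic.

\begin{thmx}\label{A}
For a compact boundaryless $k$-analytic space $X$, the following are equivalent.
\begin{enumerate}
\item[i)] The family $\mor(\D,X)$ is normal at every rigid point of $\D$.
\item[ii)] For each finite open cover of $X$ there is $r>0$ such that every
$f\in\mor(\D,X)$ maps $\Db(r)$ into a member of the cover.
\item[iii)] There are $r>0$ and finitely many strictly affinoid domains of $X$ such
that every $f\in\mor(\D,X)$ maps $\Db(r)$ into one of them.
\end{enumerate}
They imply that $X$ is Cherry hyperbolic and, if $X$ is smooth, that $\dK$ induces
the topology of $X(k)$.

If $X$ is a projective variety, possibly singular, they are also equivalent to each
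of the following.
\begin{enumerate}
\item[iv)] There is $r>0$ such that $\dP(f(0),f(w))<1$ for all $f\in\mor(\D,X)$ and
all $w\in k$ with $|w|\le r$.
\item[v)] There is $C>0$ such that $\dP\le C\,\dK$ on the whole of $X(k)$.
\item[vi)] The identity $(X(k),\dK)\to(X(k),\dP)$ is uniformly continuous.
\end{enumerate}
In that case they imply \textup{(c)}, and they are equivalent to \textup{(c)} when
$\operatorname{char}\kt=0$.
\end{thmx}

We call such a space \emph{uniformly hyperbolic}. Theorem~\ref{A} proves the
implication $(4)\Rightarrow(1)$ of Conjecture~\ref{conj} in full. We also check that
(a) and (b) are equivalent over every field (Proposition~\ref{local}).

\medskip

It is natural to try to remove the words ``at every rigid point'' from condition i).
Our main result is that this is impossible, even in residue characteristic zero.

\begin{thmx}\label{B}
Suppose that $\kt$ has positive characteristic, or has transcendence degree at least
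$6$ over $\mathbb{Q}$. Then there is a smooth connected projective variety $X$ over
$k$ which is uniformly hyperbolic, but for which $\mor(\D,X)$ is not normal.

If $\operatorname{char}k>0$ or $\operatorname{char}\kt=2$, one can take $X$ to be a
surface.
\end{thmx}

These varieties satisfy (a), (b), (c), (1), (2) and (3), but not (4). Thus
Conjecture~\ref{conj} fails over every $\mathbb{C}_p$, over every $k$ of positive
characteristic, and over the completed field of complex Puiseux series. No curve is
a counterexample, by Lemma~\ref{curves}.

In positive residue characteristic we use the nontrivial finite \'etale covers of
the disk, and $X$ is an \'etale quotient of a product of curves.

Such covers do not exist when $\operatorname{char}\kt=0$. There we start from an
abelian variety $A$ with reduction $E\times B$, where $E$ is an elliptic curve that
does not lift and $B/\pm1$ has no rational curve. The existence of $B$ is a theorem
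of Pirola \cite{Pir}. The line $E/\pm1$ is the reduction of a disk in $A/\pm1$, whose
multiples are not a normal family. On the other hand, the obstruction to lifting $E$
yields a Schwarz lemma for all disks near $A/\pm1$. This obstruction plays the role
of the class used by Ueda \cite{Ued} to study neighbourhoods of complex curves.
Finally, we embed $A/\pm1$ in a smooth variety without creating large disks.

\medskip

The hypothesis on the transcendence degree serves only to produce $B$, and we do not
treat the remaining residue fields, such as $\bar{\mathbb{Q}}$. Nor do we decide
whether (c) implies uniform hyperbolicity when $\operatorname{char}\kt>0$. See also
Remark~\ref{uniformity} concerning (b).

Among later work, Javanpeykar and Vezzani \cite{JV} studied a stronger form of Brody
hyperbolicity and showed that it is inherited from the special fibre of a model.
Okuyama \cite{Oku} derived a big Picard theorem from a normality assumption. Morrow
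\cite{Mor} introduced a different pseudo-metric, and pointed to the relation between
normality and hyperbolicity as deserving further study.

\medskip

Section~\ref{prelim} collects preliminaries, and Theorem~\ref{A} is proved in
\S\ref{secA}. The case of positive residue characteristic of Theorem~\ref{B} occupies
\S\ref{secp}. Disks near a Kummer variety are studied in \S\ref{seckummer}, and the
proof of Theorem~\ref{B} is completed in \S\ref{secB}.

\section{Berkovich analytic spaces}\label{prelim}

\subsection{Conventions}

Compact spaces are Hausdorff, and we use the same letter for a variety and its
analytification. Every point of a boundaryless space has a basis of strictly affinoid
neighbourhoods. Radii of disks are taken in $|k^\times|$. We write $\Db(r)$ for the
closed disk of radius $r$ about $0$ and $\Db=\Db(1)$. For any real $r>0$, the point
$\eta_r$ is the norm $\sum a_iz^i\mapsto\max|a_i|r^i$. The maximum norm of a tuple is
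denoted by $\|\cdot\|$.

The projective distance on $\PP^N(k)$, and the Fubini-Study derivative of a map
$f=[F]$ defined on a subdisk of $\Db$, are
\[
\dP(x,y)=\frac{\|x\wedge y\|}{\|x\|\,\|y\|},\qquad
|f'|=\frac{\|F\wedge F'\|}{\|F\|^2}.
\]
The open balls of radius $1$ for $\dP$ are the residue classes. On each standard unit
polydisk of $\PP^N$, the distance $\dP$ is the maximum distance.

An analytic function $h$ bounded by $c$ on $\Db(r)$ satisfies
\begin{equation}\label{schwarz}
|h(w)-h(0)|\le c|w|/r,\qquad |dh/dz|\le c/r .
\end{equation}
Hence, if $f:\Db(r)\to\PP^N$ sends all rigid points to one residue class, then
\begin{equation}\label{lip}
\dP(f(0),f(w))\le |w|/r,\qquad |f'|\le 1/r .
\end{equation}

\subsection{Normal families}

A family of maps from $\D$ to a compact space is \emph{normal at} $z\in\D$ if $z$ has
a neighbourhood on which each sequence in the family has a subsequence converging
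pointwise to a continuous map. It is \emph{normal} if this holds at all points, rigid
or not. We need a special case of the Montel theorem of \cite{RV21}.

\begin{theorem}[Rodr\'iguez V\'azquez]\label{montel}
Any sequence of analytic maps from an open disk to a strictly affinoid space has a
subsequence that converges pointwise to a continuous map.
\end{theorem}

\subsection{Reduction of analytic maps}

A map from a closed disk $\Delta_0$ to $\PP^N$ is given by a tuple $F$ of analytic
functions without common zero. Let $\Delta\subseteq\Delta_0$ be a closed disk with
boundary point $\eta_\Delta$, and let $u:\Delta\to\Db$ be an affine isomorphism. Scale
$F$ by a constant so that its supremum norm on $\Delta$ is $1$. Its reduction
$\tilde F_\Delta$ is a nonzero tuple of polynomials in $\kt[u]$, and defines a morphism
\[
\gamma_\Delta(F):\PP^1_{\kt}\to\PP^N_{\kt}.
\]
If $z\in\Delta(k)$ and $\tilde F_\Delta$ does not vanish at the reduction $\tilde u$ of
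$u(z)$, then $[F(z)]$ reduces to $\gamma_\Delta(F)(\tilde u)$.

Let $n_\Delta(F)$ be the largest degree of an entry of $\tilde F_\Delta$. The degree of
$\gamma_\Delta(F)$ is $\delta_\Delta(F)=n_\Delta(F)-\deg\gcd\tilde F_\Delta$. We record a
form of the Poincar\'e-Lelong formula.

\begin{lemma}\label{slope}
With respect to the logarithm of the radius, the slope of $\log\|F\|$ at $\eta_\Delta$
in the direction of $\infty$ is $n_\Delta(F)$, for $\Delta\ne\Delta_0$. Only finitely
many $\delta_\Delta(F)$ are nonzero, and for all $\Delta$,
\[
n_\Delta(F)=\sum_{\Delta'\subseteq\Delta}\delta_{\Delta'}(F).
\]
\end{lemma}

\begin{proof}
The function $\log\|F\|$ is piecewise affine on the finite tree spanned by
$\eta_{\Delta_0}$ and the zeros of the nonzero entries of $F$. It is locally constant off
this tree and near rigid points, and its finitely many break points have type II. By
the theory of Newton polygons, its slope at $\eta_\Delta$ is $n_\Delta(F)$ towards
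$\infty$, and is $-\operatorname{ord}_b\gcd\tilde F_\Delta$ towards the residue class
$b\in\kt$. These numbers add up to $\delta_\Delta(F)$. When we sum over the vertices
lying in $\Delta$, the two ends of each edge cancel, and only $n_\Delta(F)$ remains.
\end{proof}

In particular, if $[F]$ does not send $\Delta(k)$ to a single residue class, then
$n_\Delta(F)>0$, and so $\delta_{\Delta'}(F)>0$ for some $\Delta'\subseteq\Delta$.

\section{Cherry hyperbolicity}\label{secA}

\subsection{The semi distance}

A \emph{chain} from $x$ to $y$ in $X(k)$ consists of analytic maps
$f_1,\dots,f_m:\Db\to X$ and points $w_l\in\Db(k)$ with $f_1(0)=x$,
$f_l(w_l)=f_{l+1}(0)$ and $f_m(w_m)=y$. Its length is $\sum|w_l|$, and
$\dK(x,y)\in[0,\infty]$ is the infimum of these lengths. By rescaling,
$\dK(f(0),f(w))\le|w|$ also holds for maps defined only on $\D$.

A smooth rigid point has a neighbourhood isomorphic to a closed unit polydisk. Joining
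points by linear disks, we get
\begin{equation}\label{upper}
\dK(y,y')\le\|y-y'\|
\end{equation}
in this polydisk. If $X$ is projective, the coordinates can be chosen among the affine
coordinates, up to translation and scaling. Thus $\dK\le C\dP$ near the point.

\begin{prop}\label{local}
For a smooth projective variety over any $k$, conditions \textup{(a)} and \textup{(b)}
are equivalent.
\end{prop}

\begin{proof}
Fix $x\in X(k)$. By \eqref{upper}, only lower bounds for $\dK$ are needed.

The proof of (a) $\Rightarrow$ (b) follows \cite{RV20}. Suppose that
$\dP(x,\cdot)\le C\dK(x,\cdot)$ wherever $\dP(x,\cdot)\le\epsilon$, and take a chain from
$x$ to $y$ of length $\ell<\epsilon/C$. The set $\bigcup_lf_l(\Db(|w_l|))$ is connected,
and rigid points with $\dK(x,\cdot)\le\ell$ are dense in it. The continuous function
$\dP(x,\cdot)$ therefore omits the interval $(C\ell,\epsilon)$ on this set. Hence
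$\dP(x,y)\le C\ell$.

Assume (b), and choose $r<1$ such that $\dK(x,y)\le2r$ implies $\dP(x,y)<1$. Then
\eqref{lip} applies to each disk $f$ with $\dK(x,f(0))\le r$. Let $y,y'$ be at
$\dK$-distance less than $r/4$ from $x$. To compute $\dK(y,y')$ we only need chains of
length less than $r/2$, and all their disks are of this kind. Thus
$\dP(y,y')\le\dK(y,y')/r$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

i) $\Rightarrow$ ii): Let $(U_i)$ be a finite open cover. Choose a closed cover $(K_i)$
and open sets $U_i'$ with $K_i\subseteq U_i'\subseteq\overline{U_i'}\subseteq U_i$.
Suppose that no radius works. Rigid points are dense in disks, so there is an index $i$
with the following property: for arbitrarily small $w\in k$, some $f:\D\to X$ satisfies
$f(0)\in K_i$ and $f(w)\notin U_i'$.

Fix distinct nonzero points $z_m\to0$ in $\D(k)$. Let $P_n$ be a polynomial with
$P_n(0)=0$ and $P_n(z_m)=1$ for $m\le n$. Choose $(f_n,w_n)$ as above, with $w_n$ so small
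that $w_nP_n$ maps $\D$ to $\D$, and put $g_n=f_n\circ(w_nP_n)$. Then $g_n(0)\in K_i$, and
$g_n(z_m)\notin U_i'$ for $n\ge m$. If a subsequence converges pointwise to $g$ near $0$,
then $g(0)\in K_i$ and $g(z_m)\notin U_i'$ for all large $m$. So $g$ is discontinuous,
contrary to i).

\smallskip

ii) $\Rightarrow$ iii): Cover $X$ by the interiors of finitely many strictly affinoid
domains.

\smallskip

iii) $\Rightarrow$ i): Any sequence has a subsequence mapping $\Db(r)$ into a fixed
affinoid domain, and Theorem~\ref{montel} gives normality at $0$. Translations of $\D$ act
transitively on its rigid points.

\smallskip

Assume these conditions and fix $x\in X(k)$. Let $V$ be a strictly affinoid neighbourhood
of $x$. Embed it as a closed subspace of a unit polydisk, and let $d_V$ be the maximum
distance, which induces the topology of $V(k)$. Choose a compact neighbourhood $K$ of $x$
in the interior $V^\circ$ of $V$, and $\epsilon\in(0,1)$ such that the $d_V$-ball of radius
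$\epsilon$ about $x$ lies in $K$. By ii) for the cover $\{V^\circ,X\setminus K\}$, there is
$r$ such that $f(0)\in K$ implies $f(\Db(r))\subseteq V$. For such $f$ we have
$d_V(f(0),f(w))\le|w|/r$ when $|w|\le r$, by \eqref{schwarz}. By induction along a chain,
\[
\dK(x,y)<r\epsilon\quad\Longrightarrow\quad y\in V\ \text{ and }\ d_V(x,y)\le\dK(x,y)/r .
\]
Hence $\dK$ is a distance. If $X$ is smooth, it induces the topology by \eqref{upper}.

\medskip

From now on, $X\subseteq\PP^N$ is projective.

\smallskip

ii) $\Rightarrow$ iv): Apply ii) to the cover by the sets $\{|x_i|>\|x\|/2\}$. Each $f$ then
has affine coordinates bounded by $2$ on $\Db(r)$. By \eqref{schwarz},
$\dP(f(0),f(w))<1$ as soon as $|w|<r/2$.

\smallskip

iv) $\Rightarrow$ iii): Intersect $X$ with the $N+1$ standard unit polydisks.

\smallskip

iv) $\Rightarrow$ v): The inequality $\dP(f(0),f(w))\le|w|/r$ holds for $|w|\le r$ by
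\eqref{lip}, and for $|w|>r$ because $\dP\le1$. Sum it along a chain.

\smallskip

v) $\Rightarrow$ vi) $\Rightarrow$ iv): The first implication is clear. The second follows
from $\dK(f(0),f(w))\le|w|$.

\smallskip

By \eqref{lip} and translation, iv) implies (c). Conversely, let $\operatorname{char}\kt=0$,
and suppose that $|f'|\le C$ on $\Db(r)$ for all $f$. We may assume $r<1/C$. If some $f=[F]$
violates iv) for this radius, then $\gamma_\Delta(F)$ is nonconstant for a disk
$\Delta\subseteq\Db(r)$, of radius $\rho$ say. In characteristic zero this gives
$\tilde F_\Delta\wedge d\tilde F_\Delta/du\ne0$. Therefore $|f'(\eta_\Delta)|=1/\rho>C$, a
contradiction.
\qed

\begin{obs}\label{uniformity}
We do not use the implication \textup{(b)} $\Rightarrow$ \textup{(c)} of \cite{RV20}. When
\textup{(c)} fails, the argument in the arXiv version of that paper produces pairs of points
with $\dK\to0$ and $\dP$ bounded below, which contradicts \textup{vi)}. Since $X(k)$ is not
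compact, we do not see how to reach a contradiction from \textup{(b)} alone. This is why
Theorem~\ref{A} is stated with uniform conditions.
\end{obs}

\subsection{Products of curves}

\begin{lemma}\label{curves}
Let $X$ be a finite product of smooth projective curves, all of whose components have
positive genus. Then $\mor(\D,X)$ is normal. In particular, $X$ is uniformly hyperbolic.
\end{lemma}

\begin{proof}
A map from $\D$ to a connected curve $T$ of positive genus lands in one connected component
of the complement of the skeleton \cite[Theorem 4.5.3]{Ber90}. Choose two such components
attached at type II points. Their complements are strictly affinoid, and the image of the
map lies in one of these complements. Take products and apply Theorem~\ref{montel}.
\end{proof}

\section{\'Etale quotients of products}\label{secp}

\subsection{Extending a cover of the disk}

Let $\varphi:Z\to\PP^1$ be a Galois cover of smooth connected projective curves, with group
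$G$, and let $w$ be the coordinate on $\PP^1$. Assume that $\varphi$ is unramified over
$\Db(\rho)$ and has no analytic section there. Put $Z_\rho=\varphi^{-1}(\Db(\rho))$.

\begin{prop}\label{quotient}
Let $M$ be a product of smooth connected projective curves of positive genus, with an action
of $G$. There are a uniformly hyperbolic smooth connected projective variety $X$ of dimension
$\dim M+1$ and a morphism $\pi:X\to M/G$ with the following property. For every equivariant
analytic map $Z_\rho\to M$, the induced map $\Db(\rho)\to M/G$ lifts to $X$.
\end{prop}

The proof rests on a variant of Abhyankar's lemma.

\begin{lemma}\label{global}
There are a smooth connected projective curve $T$ of positive genus, an \'etale $G$-torsor
$T'\to T$, and an analytic map $j:\Db(\rho)\to T$ such that $j^*T'\simeq Z_\rho$.
\end{lemma}

\begin{proof}
After a M\"obius transformation preserving the disk, the branch locus $S$ does not contain
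$\infty$. Let $P\in k(w)[s]$ be the minimal polynomial of a generator of $k(Z)$ over $k(w)$,
and let $d$ be its degree. Choose $c_1,\dots,c_d\in k^\circ$ with distinct reductions.

For any $m$ there is a monic $Q\in k(w)[s]$ of degree $d$ whose coefficients agree with those
of $P$ to order $m$ at each point of $S$, and differ by less than $1$ on $\Db(\rho)$ from those
of $\prod(s-c_i)$. Indeed, for each coefficient take a rational function $a$ with the
prescribed expansions at $S$ and with no pole outside $S\cup\{\infty\}$. The polynomial
$\Pi=\prod_{b\in S}(w-b)$ is invertible on $\Db(\rho)$, so $a+\Pi^mk[w]$ is dense in
$\cO(\Db(\rho))$.

By Hensel's lemma, $Q$ has a root $s_1\in\cO(\Db(\rho))$. Let $T$ be the curve with function
field $k(w,s_1)$. This root defines a section $j$ of $T\to\PP^1$ over $\Db(\rho)$. If $m$ is
large, Krasner's lemma shows that $P$ and $Q$ define isomorphic algebras over $k((w-b))$ for
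each $b\in S$. So the completions of $k(T)$ above $b$ are isomorphic to those of the Galois
extension $k(Z)$. It follows that the normalization $T'$ of $T\times_{\PP^1}Z$ is \'etale over
$T$, and $j^*T'\simeq Z_\rho$. The torsor $T'$ is nontrivial, hence $T\not\simeq\PP^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{quotient}]
The diagonal action of $G$ on $M\times T'$ is free. Thus $X=(M\times T')/G$ is smooth and
projective. It is fibred over $T$ with fibre $M$, so it is connected. Let $\pi$ be induced by
the first projection. An equivariant map $Z_\rho\to M$, together with $Z_\rho\simeq j^*T'\to T'$,
descends to the required lift $\Db(\rho)\to X$.

We claim that there is $r$ such that every $h:\D\to T$ lifts to $T'$ over $\Db(r)$. Cover $T$ by
the interiors of finitely many affinoid domains $V$, over each of which $T'$ is defined by a
monic polynomial $P_V\in\cO(V)[s]$ with invertible discriminant. After rescaling $s$, all the
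coefficients are bounded by $1$, and all the discriminants are bounded below by some
$\epsilon\in(0,1]$. By Lemma~\ref{curves} there is $r_0$, independent of $h$, such that
$h(\Db(r_0))$ lies in one of the $V$. Let $s_0\in k^\circ$ be a root of $P_V$ at the point
$h(0)$, and let $r<r_0\epsilon^2$. By \eqref{schwarz},
\[
|h^*P_V(s_0)|\le r/r_0<\epsilon^2\quad\text{and}\quad|h^*P_V'(s_0)|\ge\epsilon
\quad\text{on }\Db(r).
\]
Newton's method gives a root of $h^*P_V$ in $\cO(\Db(r))$, which proves the claim.

Consequently every $f:\D\to X$ lifts over $\Db(r)$ to $X\times_TT'=M\times T'$. This product
satisfies condition ii) of Theorem~\ref{A}, by Lemma~\ref{curves}. Pulling back open covers, we
see that $X$ does too.
\end{proof}

\subsection{Proof of Theorem \ref{B} when $\operatorname{char}\kt=p>0$}

The open disk $\D(\rho)$ is isomorphic to $\D$. It therefore suffices to choose $Z$, $M$ and
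equivariant maps $u_n:Z_\rho\to M$ whose induced maps $\bar u_n:\D(\rho)\to M/G$ do not form a
normal family.

\medskip

\emph{The case $\operatorname{char}k=p$.} Let $Z=M$ be the curve $y^p-y=w^m$, where $m\ge3$ is
prime to $p$. It has genus $(p-1)(m-1)/2>0$, and is a $\Z/p$-cover of $\PP^1$ ramified only at
$\infty$. Take any $\rho>1$. A section over $\Db$ would reduce to a solution $y\in\kt[w]$, and
there is none.

The maps $u_n(w,y)=(w^{p^n},y^{p^n})$ are equivariant, and $\bar u_n(w)=w^{p^n}$. We have
$\bar u_n(\eta_1)=\eta_1$, while $\bar u_n(\eta_s)\to0$ for $s<1$. As in the basic examples of
\cite{FKT}, every pointwise limit is discontinuous at $\eta_1$. Here $X$ is a surface.

\medskip

\emph{The case $\operatorname{char}k=0$ and $p=2$.} Let $Z=M$ be the elliptic curve $y^2+y=w^3$,
with $G=\{\pm1\}$. The branch points are $\infty$ and the roots of $4w^3+1$, so we take
$1<\rho<|4|^{-1/3}$. As before, there is no section. Let $u_n$ be multiplication by $2^n$. Then
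$\bar u_n$ is the $n$-th iterate of
\[
w\longmapsto\frac{w^4-2w}{4w^3+1}.
\]
This map fixes $\eta_1$, and its iterates tend to $0$ on $\D$. We conclude as above, and $X$ is
again a surface.

\medskip

\emph{The case $\operatorname{char}k=0$ and $p$ arbitrary.} We use a lift of Abhyankar's \'etale
cover $z\mapsto z^p+z^{-1}$ of the affine line \cite{Abh}. Let $k(Z)$ be the splitting field of
$z^{p+1}-wz+1$ over $k(w)$, with roots $z_0,\dots,z_p$. A multiple root satisfies $pz^{p+1}=1$ and
$w=(p+1)z^p$. So $Z$ is unramified over $\Db(\rho)$ for $1<\rho<|p|^{-p/(p+1)}$.

The $z_i$ are invertible functions on $Z_\rho$. Above $\eta_s$ with $s\ge1$, the Newton polygon
shows that $p$ of them have absolute value $s^{1/p}$ and that the last one has absolute value
$s^{-1}$. An invertible function on a disk has constant absolute value, so there is no section.

Let $E=\mathbb{G}_m/q^{\Z}$ be a Tate curve. Let $G$ permute the factors of $M=E^{p+1}$ as it
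permutes the roots, so that $u_n=(z_0^n,\dots,z_p^n)$ is equivariant. The function
\[
\theta(x_0,\dots,x_p)=\sum_i\cos\Bigl(2\pi\frac{\log|x_i|}{\log|q|}\Bigr)
\]
is continuous on $M$ and descends to $M/G$. With $\tau=2\pi\log s/\log|q|$, we have
\[
\theta(\bar u_n(\eta_s))=p\cos(n\tau/p)+\cos(n\tau)\qquad(1\le s<\rho).
\]
On any interval, these functions of $\tau$ are uniformly bounded and tend weakly to $0$ in $L^2$,
while their $L^2$-norms have a positive limit. By dominated convergence, no subsequence converges
pointwise on an interval. So $(\bar u_n)$ is not normal at $\eta_s$ for $1\le s<\rho$.
\qed

\section{Analytic disks near a Kummer variety}\label{seckummer}

In the rest of the paper, $\kt$ has characteristic zero and transcendence degree at least $6$. We
lift $\kt$ to a subfield of $k^\circ$, fix $t\in k$ with $0<|t|<1$, and put
$R=\kt[[t]]\subseteq k^\circ$. This section is devoted to the following statement.

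\begin{prop}\label{kummer}
There is an irreducible projective variety $Y\subseteq\PP^N_k$ with the following properties.
\begin{enumerate}
\item[i)] Let $f:\Db\to\PP^N$ be analytic, and suppose that $\dP(f(z),Y(k))<|t|^2$ for all
$z\in\Db(k)$. Then for $r<|t|^2$, the rigid points of $\Db(r)$ are sent to a single residue class.
\item[ii)] The family $\mor(\D,Y)$ is not normal.
\end{enumerate}
\end{prop}

\subsection{Construction of $Y$}

By Pirola's theorem \cite{Pir}, the quotient by $\pm1$ of a very general complex principally
polarized abelian threefold contains no rational curve. Such a threefold is defined over an
algebraically closed field of transcendence degree at most $6$. The absence of rational curves is
unaffected by extensions of algebraically closed fields. Hence there is a principally polarized
abelian threefold $B$ over $\kt$ such that $B/\pm1$ has no rational curve.

Let $E$ be any elliptic curve over $\kt$, and give $\tilde A=E\times B$ the product polarization.
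Its polarized deformations are unobstructed and algebraizable, and their tangent space is the space
of symmetric tensors in
\[
H^1(\tilde A,\cO)\otimes\Lie\tilde A\simeq\Lie\tilde A\otimes\Lie\tilde A,
\]
see \cite[\S2]{Oor}. We may thus choose a projective abelian scheme $\cA$ over $R$, with special
fibre $\tilde A$, whose Kodaira-Spencer class has a nonzero component $\xi$ in
$H^1(E,\cO)\otimes\Lie B$. Put $A=\cA\otimes_Rk$ and $\sigma=[-1]$.

Let $\cI\subseteq\cO_{\cA}$ be the ideal of the subscheme $E\times B[2]$ of the special fibre. On
each of its components there is an exact sequence
\begin{equation}\label{conormal}
0\longrightarrow\cO_E\cdot t\longrightarrow\cI/\cI^2\longrightarrow
\cO_E\otimes(\Lie B)^\vee\longrightarrow0 .
\end{equation}
It is induced by the extension defining the Kodaira-Spencer class, so its class is $\xi$. Let
$\cA'\to\cA$ be the blow-up of $\cI$. Its exceptional divisor $P$ is the bundle of rank one quotients
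of $\cI/\cI^2$, and $\cI\cO_{\cA'}$ restricts on it to $\cO_P(1)$.

\medskip

Let $L$ be the pull-back to $\cA$ of an ample line bundle on $\cA/\sigma$. Its sections split into
even and odd parts under $\sigma$. Choose $R$-bases $e=(e^+,e^-)$ of $H^0(L)$ and $s=(s^+,s^-)$ of
$H^0(\cI\otimes L)$ adapted to this splitting. After replacing $L$ by a high power, we may assume that:
\begin{itemize}
\item $e$ embeds $\cA$, and $s$ embeds $\cA'$, in projective spaces over $R$;
\item $e^+$ generates $L$, and $te$ and $s^-$ together generate $\cI\otimes L$;
\item some even section $e_0$ restricts on $E\times\{0\}$ to a section whose only zero is the origin.
\end{itemize}
For the second item, note that $B[2]$ is the fixed scheme of $-1$ on $B$. Thus $\cI$ is locally
generated by $t$ and odd functions, and we apply Serre's theorem on $\cA/\sigma$ to the odd part of
$\cI$. For the third, extend a section from the line $E/\pm1\subseteq\cA/\sigma$.

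For a vector $v=(v^+,v^-)$, put
\[
\nu(v)=(v^+\otimes v^+,\ v^-\otimes v^-).
\]
Over an algebraically closed field, the fibres of $[v]\mapsto[\nu(v)]$ are the sets
$\{[v^+:\pm v^-]\}$. We define $Y\subseteq\PP^N_k$ as the image of $A$ under $[\nu(e)]$. The entries of
$s^\pm$ are $R$-linear combinations of those of $e^\pm$, so there are matrices $\Lambda,\Lambda'$ over
$R$ with
\[
\nu(s)=\Lambda\,\nu(e),\qquad s^-\otimes e^-=\Lambda'\,\nu(e).
\]
For $a\in A(k)=\cA(k^\circ)$, a trivialization of $a^*L$ turns $e(a)$ and $s(a)$ into vectors over
$k^\circ$. They satisfy
\begin{equation}\label{mu}
\|e(a)\|=\|e^+(a)\|=1,\qquad \mu(a):=\|s(a)\|=\max\{|t|,\|s^-(a)\|\}.
\end{equation}

\subsection{Rational curves in the special fibre}

Let $\Sigma$ be the image of the special fibre $\cA'_{\kt}$ under $([\nu(e)],[\nu(s)])$. The fibres of
$\cA'_{\kt}\to\Sigma$ are the orbits of $\sigma$. For $a\in A(k)$, the pair $([\nu(e(a))],[\nu(s(a))])$
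reduces to a point $\operatorname{sp}(a)\in\Sigma$.

\begin{lemma}\label{nef}
Let $(\gamma,\gamma'):\PP^1_{\kt}\to\Sigma$ be nonconstant. Then $\deg\gamma'\ge\deg\gamma$. In case of
equality, $\mu(a)>|t|$ for every $a\in A(k)$ such that $\operatorname{sp}(a)$ lies on the image.
\end{lemma}

\begin{proof}
The preimage of the image in $\cA'_{\kt}$ is $\Gamma\cup\sigma\Gamma$, for an irreducible curve $\Gamma$.
In characteristic zero, a bijective morphism of curves is birational. So the image of $\Gamma$ in
$\cA'_{\kt}/\sigma$ is rational, and it is contracted in $B/\pm1$. Thus $\Gamma$ lies above a point
$b\in B$. If $b\notin B[2]$, then $\Gamma=E\times\{b\}$ would map bijectively to a rational curve, which
is absurd. Hence $\Gamma\subseteq P$.

On $P$, the maps $[\nu(e)]$ and $[\nu(s)]$ pull $\cO(1)$ back to $L^2$ and $L^2\otimes\cO_P(2)$. Let
$\mathcal M$ be the pull-back of $\cO_P(1)$ to the normalization $\hat\Gamma$ of $\Gamma$. Then
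$\deg\gamma'-\deg\gamma$ is a positive multiple of $\deg\mathcal M$.

Now $\mathcal M$ is a quotient of the pull-back of $\cI/\cI^2$. If the image of $t$ in $\mathcal M$ is
zero, then $\mathcal M$ is globally generated by \eqref{conormal}. Otherwise $\mathcal M$ has a nonzero
section. In both cases $\deg\mathcal M\ge0$.

Suppose that $\deg\mathcal M=0$. Then $\hat\Gamma$ dominates $E$, since $\cO_P(1)$ is ample on the fibres
of $P$. If the image of $t$ were nonzero, it would trivialize $\mathcal M$ and split the pull-back of
\eqref{conormal}. This is impossible, because the trace shows that $H^1(E,\cO)\to H^1(\hat\Gamma,\cO)$ is
injective. So $t$, as a section of $\cI\cO_{\cA'}$, vanishes on $\Gamma\cup\sigma\Gamma$. For a point $a$
specializing to this set, this says that $|t|<\mu(a)$.
\end{proof}

\subsection{A Schwarz lemma}

\begin{proof}[Proof of Proposition \ref{kummer} i)]
Write $f=[F]$. For each $z\in\Db(k)$ there are $a=a(z)\in A(k)$ and $c\in k^\times$ such that
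\begin{equation}\label{approx}
\|F(z)-c\,\nu(e(a))\|<|c|\,|t|^2 .
\end{equation}
The same bound holds for $\Lambda F(z)-c\,\nu(s(a))$, and $\|\nu(s(a))\|=\mu(a)^2\ge|t|^2$. Therefore
$\Lambda F$ has no zero, and $([F(z)],[\Lambda F(z)])$ reduces to $\operatorname{sp}(a)$. Moreover the
continuous function
\[
\psi=\log\|\Lambda F\|-\log\|F\|
\]
equals $2\log\mu(a)$ at $z$, so it takes its values in $[2\log|t|,0]$.

For each closed disk $\Delta\subseteq\Db$, the pair $(\gamma_\Delta(F),\gamma_\Delta(\Lambda F))$ sends all but
finitely many points of $\PP^1_{\kt}$ to $\Sigma$, hence all of them. By Lemmas~\ref{slope} and~\ref{nef},
the slope of $\psi$ at $\eta_\Delta$ towards $\infty$ is
\[
m(\Delta)=\sum_{\Delta'\subseteq\Delta}\bigl(\delta_{\Delta'}(\Lambda F)-\delta_{\Delta'}(F)\bigr),
\]
a sum of non-negative integers. If $m(\Db(r))\ge1$, then
\[
\psi(\eta_1)-\psi(\eta_r)\ge-\log r>-2\log|t|,
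\]
which is impossible. Thus $\delta_\Delta(\Lambda F)=\delta_\Delta(F)$ for all $\Delta\subseteq\Db(r)$, and $\psi$
is constant on $\Db(r)$. In other words, $\mu(a(z))$ has a constant value $\mu$ there.

\smallskip

Suppose that the conclusion fails. Choose $\Delta\subseteq\Db(r)$ minimal with $\delta_\Delta(F)>0$. Then
$n_\Delta(F)=\delta_\Delta(F)$, so the entries of $\tilde F_\Delta$ have no common zero. We may therefore scale
$F$ so that $\|F\|=1$ on $\Delta$. Changing the trivialization of $a^*L$, we may take $c=1$ in
\eqref{approx} for each $z\in\Delta(k)$.

The equality case of Lemma~\ref{nef} gives $\mu>|t|$. By \eqref{mu}, $\|s^-(a)\|=\mu$ for all
$z\in\Delta(k)$. Fix $\lambda\in k$ with $|\lambda|=\mu$, and put $v(a)=s^-(a)/\lambda$, a vector of norm $1$.

Let $Q_1$ be the first block of $F$, let $Q_2$ be the second block of $\lambda^{-2}\Lambda F$, and let
$Q_3=\lambda^{-1}\Lambda'F$. These are matrices of analytic functions on $\Delta$. By \eqref{approx}, their
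values at $z$ differ by less than $1$ from
\[
e^+(a)\otimes e^+(a),\qquad v(a)\otimes v(a),\qquad v(a)\otimes e^-(a)
\]
respectively. So they reduce to matrices $\tilde Q_1,\tilde Q_2,\tilde Q_3$ over $\kt[u]$. The first two are
symmetric and have rank exactly one at \emph{every} point of $\kt$.

A symmetric matrix of generic rank one over $\kt[u]$ can be written $h\cdot w\otimes w$, where $w$ is a
vector of coprime polynomials and $h$ is a polynomial. If the matrix vanishes nowhere, $h$ is constant.
Hence $\tilde Q_1=w_1\otimes w_1$ and $\tilde Q_2=w_2\otimes w_2$ for polynomial vectors $w_1,w_2$. Let $w_3$ be
the $i$-th row of $\tilde Q_3$ divided by the $i$-th entry of $w_2$, where $i$ is chosen so that this entry
is nonzero. For $z$ outside finitely many residue classes, the reduction $\tilde a\in\tilde A$ of $a(z)$
satisfies
\[
e^+(\tilde a)=\pm w_1(\tilde u),\qquad e^-(\tilde a)=\pm w_3(\tilde u).
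\]
Whatever the signs, $[w_1(\tilde u):w_3(\tilde u)]$ is the point $\tilde a$ or $-\tilde a$ in the embedding $e$.
Thus $[w_1:w_3]$ is a rational map from $\PP^1$ to $\tilde A$, whose composition with $[\nu]$ is the
nonconstant map $\gamma_\Delta(F)$. But an abelian variety contains no rational curve.
\end{proof}

\subsection{A family that is not normal}

We lift the line $E/\pm1$ to a disk. We then use torsion points, as is done in \cite{RV20} for self-maps
of elliptic curves.

\begin{proof}[Proof of Proposition \ref{kummer} ii)]
The affine open set $\mathcal U=\{e_0\ne0\}\subseteq\cA$ is $\sigma$-stable, and meets $E\times\{0\}$ in
$E^*=E\setminus\{0\}$. The conormal bundle of $E^*$ in $\tilde A$ has a basis of odd sections, given by a
basis of $(\Lie B)^\vee$. Lift it to odd functions $x_1,x_2,x_3$ on $\mathcal U$. Their zero scheme is smooth
over $R$ along $E^*$, and $E^*$ is open and closed in its special fibre. After inverting an even function,
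we obtain a $\sigma$-stable affine subscheme $\cC\subseteq\cA$ whose special fibre is $E^*$.

Lift the Weierstrass coordinate of degree two on $E^*$ to an even function $w$ on $\cC$. The morphism
$w:\cC/\sigma\to\mathbb{A}^1_R$ is an isomorphism on special fibres, and $\cC/\sigma$ is flat along its
special fibre. So $w$ is \'etale there, and has a section over the $t$-adic completion of $R[w]$. This gives
an analytic section $g$ over $\Db$, with values in the \'etale locus.

The section identifies complete residue fields, so $w$ is a local isomorphism at each point of $g(\Db)$
\cite[Theorem 3.4.1]{Ber93}. Being injective on this compact set, it is injective on a neighbourhood. Thus
$g$ extends to a map $g:\D(\rho)\to A/\sigma$ with $\rho>1$.

Let $g_n:\D(\rho)\to Y$ be the composition of $g$ with multiplication by $n!$ and with $[\nu(e)]$. As $e_0^2$
is an $R$-linear form in $\nu(e)$, the function $\chi=|e_0^2|/\|\nu(e)\|$ is continuous on $Y$. Let
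$z\in\kt\subseteq k^\circ$, and let $\pm x\in E^*$ be the points with coordinate $z$. Then $g_n(z)$ is defined
over $R$, and it reduces to the image of $(n!\,x,0)$. Hence
\[
\chi(g_n(z))=1\ \text{ if }n!\,x\ne0,\qquad \chi(g_n(z))\le|t|\ \text{ if }n!\,x=0 .
\]

Every sequence of distinct elements of $\kt$ converges to $\eta_1$. The first formula therefore gives
$\chi(g_n(\eta_1))=1$ for all $n$. Now let $(z_m)$ be a sequence of distinct coordinates of torsion points.
If a subsequence of $(g_n)$ converges pointwise near $\eta_1$ to a map $g_\infty$, then
$\chi(g_\infty(z_m))\le|t|$ for all large $m$, while $\chi(g_\infty(\eta_1))=1$. So $g_\infty$ is not continuous.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{secB}

Only the case $\operatorname{char}\kt=0$ remains. The variety $Y$ of Proposition~\ref{kummer} is uniformly
hyperbolic and $\mor(\D,Y)$ is not normal, but we still have to make it smooth.

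\subsection{A smooth ambient variety}

We use a Bertini argument for sections containing a given subscheme, in the manner of \cite{KA}.

\begin{lemma}\label{embed}
Let $Y\subseteq\PP^N$ be an irreducible projective variety. There are a power $J$ of an elliptic curve and a
smooth connected projective variety $X\subseteq\PP^N\times J$ such that $X\to J$ is finite over
$J\setminus\{0\}$, and its fibre over $0$ is, as a set, $Y\times\{0\}$.
\end{lemma}

\begin{proof}
Put $n=N+\dim Y$ and $c=N+n+1$, and take $J$ of dimension $2n+1$. Let $\mathcal J$ be the ideal of
$Y_0=Y\times\{0\}$ in $\PP^N\times J$. Choose line bundles $L_1,L_2$ with $\mathcal J\otimes L_1$ globally generated
and $L_2$ very ample. Let $X'$ be the zero scheme of $c$ general sections of $\mathcal J\otimes L_1\otimes L_2$.

Outside $Y_0$, the linear system separates points and tangent vectors, so $X'\setminus Y_0$ is smooth. At
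$y\in Y_0$, the differentials of the sections span the annihilator of $T_yY_0$, which has dimension at least
$2n+1$. Linear dependence of $c$ vectors in this space is a condition of codimension at least
$2n+2-c=\dim Y+1$. So $X'$ is also smooth along $Y_0$.

Since $c>N$, the scheme $X'$ meets $\PP^N\times\{0\}$ only in $Y_0$. Pairs of distinct points outside $Y_0$ with
the same image in $J$ form a variety of dimension at most $2N+2n+1<2c$, and each pair imposes $2c$ conditions.
So $X'\setminus Y_0\to J\setminus\{0\}$ is injective. It is proper, hence finite. Take for $X$ the component of
$X'$ containing $Y_0$.
\end{proof}

\subsection{End of the proof}

Apply Lemma~\ref{embed} to the variety $Y$ of Proposition~\ref{kummer}. As $Y$ is a closed subvariety of $X$,
the family $\mor(\D,X)$ is not normal. We shall verify condition iii) of Theorem~\ref{A}.

Let $h_1,\dots,h_l$ be homogeneous equations of $Y$ with coefficients in $k^\circ$. We use Greenberg's
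approximation theorem, in the form proved for valuation rings by Moret-Bailly \cite[Theorem 1.2]{MB}. It
provides $\epsilon>0$ such that every $x\in(k^\circ)^{N+1}$ with $\max|h_i(x)|<\epsilon$ is at distance less than
$|t|^2$ from a common zero of the $h_i$. Hence
\[
W=\bigl\{x\in\PP^N:\ |h_i(x)|<\epsilon\|x\|^{\deg h_i}\text{ for all }i\bigr\}
\]
is an open neighbourhood of $Y$, all of whose rigid points satisfy $\dP(x,Y(k))<|t|^2$.

The image in $J$ of the compact set $X\setminus(W\times J)$ does not contain $0$. Choose a strictly affinoid
neighbourhood $V_0$ of $0$ disjoint from this image. Choose further strictly affinoid domains
$V_1,\dots,V_m\subseteq J\setminus\{0\}$ such that the interiors of $V_0,\dots,V_m$ cover $J$. By Lemma~\ref{curves},
there is $r_0$ such that for every $f=(f_1,f_2):\D\to X$, the set $f_2(\Db(r_0))$ lies in some $V_i$.

If $i\ge1$, then $f(\Db(r_0))$ lies in the preimage of $V_i$ in $X$. This preimage is finite over $V_i$, hence
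strictly affinoid.

If $i=0$, then $f_1(\Db(r_0))\subseteq W$. Fix $r<r_0|t|^2$. By Proposition~\ref{kummer}~i), the set $f_1(\Db(r))$ lies
in one of the $N+1$ standard unit polydisks $U_j\subseteq\PP^N$. So $f(\Db(r))$ lies in the strictly affinoid domain
$X\cap(U_j\times V_0)$.

In both cases $f(\Db(r))$ is contained in one of finitely many strictly affinoid domains, chosen independently of
$f$. Thus $X$ is uniformly hyperbolic.
\qed

\begin{thebibliography}{Che96}

\bibitem[Abh57]{Abh} S. Abhyankar, \emph{Coverings of algebraic curves}, Amer. J. Math. 79 (1957), 825--856.

\bibitem[Ber90]{Ber90} V. G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields},
Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[Ber93]{Ber93} V. G. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces},
Publ. Math. IH\'ES 78 (1993), 5--161.

\bibitem[Che94]{Che94} W. Cherry, \emph{Non-Archimedean analytic curves in abelian varieties},
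Math. Ann. 300 (1994), 393--404.

\bibitem[Che96]{Che96} W. Cherry, \emph{A non-Archimedean analogue of the Kobayashi semi-distance and its
non-degeneracy on abelian varieties}, Illinois J. Math. 40 (1996), 123--140.

\bibitem[FKT12]{FKT} C. Favre, J. Kiwi and E. Trucco, \emph{A non-archimedean Montel's theorem},
Compos. Math. 148 (2012), 966--990.

\bibitem[JV21]{JV} A. Javanpeykar and A. Vezzani, \emph{Non-archimedean hyperbolicity and applications},
J. Reine Angew. Math. 778 (2021), 1--29.

\bibitem[KA79]{KA} S. Kleiman and A. Altman, \emph{Bertini theorems for hypersurface sections containing a
subscheme}, Comm. Algebra 7 (1979), 775--790.

\bibitem[Kob98]{Kob} S. Kobayashi, \emph{Hyperbolic complex spaces}, Grundlehren Math. Wiss. 318, Springer, 1998.

\bibitem[MB12]{MB} L. Moret-Bailly, \emph{An extension of Greenberg's theorem to general valuation rings},
Manuscripta Math. 139 (2012), 153--166.

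\bibitem[Mor22]{Mor} J. S. Morrow, \emph{Boundedness of hyperbolic varieties}, arXiv:2209.09982.

\bibitem[Oku19]{Oku} Y. Okuyama, \emph{Lehto--Virtanen-type and big Picard-type theorems for Berkovich analytic
spaces}, arXiv:1910.05627.

\bibitem[Oor71]{Oor} F. Oort, \emph{Finite group schemes, local moduli for abelian varieties, and lifting problems},
Compositio Math. 23 (1971), 265--296.

\bibitem[Pir89]{Pir} G. P. Pirola, \emph{Curves on generic Kummer varieties}, Duke Math. J. 59 (1989), 701--708.

\bibitem[RV20]{RV20} R. Rodr\'iguez V\'azquez, \emph{Hyperbolicity notions for varieties defined over a
non-Archimedean field}, Michigan Math. J. 69 (2020). Our references are to arXiv:1801.02479.

\bibitem[RV21]{RV21} R. Rodr\'iguez V\'azquez, \emph{Non-Archimedean normal families},
Ann. Inst. Fourier 71 (2021); arXiv:1607.05976.

\bibitem[Ued83]{Ued} T. Ueda, \emph{On the neighborhood of a compact complex curve with topologically trivial
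normal bundle}, J. Math. Kyoto Univ. 22 (1982/83), 583--607.

\end{thebibliography}

\end{document}
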